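\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\vg}{\varphi^u}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Bernoulli equilibrium states for rank 1 geodesic flows]{Bernoulli equilibrium states for rank 1 geodesic flows: optimal regularity and the role of the pressure gap}
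\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call and Thompson proved the Kolmogorov property for equilibrium states of rank 1 geodesic flows, for H\"older or geometric potentials with a pressure gap. We attach to each continuous function $\psi$ a number $L(\psi)$, which vanishes if $\psi$ has modulus of continuity $o(1/|\log r|)$. With no gap assumption, we show that $\psi+q\vg$ has at most one ergodic equilibrium state whose unstable Lyapunov exponents all exceed $2L(\psi)$, and that this measure is Bernoulli and fully supported. The threshold is sharp. We also construct rank 1 manifolds of every dimension $n\geq3$ on which both the pressure gap and uniqueness fail for $q\vg$, for any given $q\in(\frac1{3n-4},1)$. This answers a question of Burns, Climenhaga, Fisher and Thompson.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $M$ is a closed connected smooth Riemannian manifold of non-positive curvature and dimension at least $2$, and $(g_t)$ is its geodesic flow on $T^1M$. A unit vector is \emph{singular} if its geodesic carries a non-zero parallel orthogonal Jacobi field, and \emph{regular} otherwise. We write $\Sing$ and $\Reg$ for the two resulting sets, and we suppose that $M$ has \emph{rank 1}, meaning that $\Reg\neq\emptyset$. The geometric potential is denoted by $\vg$ and topological pressure by $P$.

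Suppose that $\ph$ is H\"older or a multiple of $\vg$, and that it has the \emph{pressure gap} $P(\Sing,\ph)<P(\ph)$. Burns, Climenhaga, Fisher and Thompson \cite{BCFT} showed that $\ph$ has a unique equilibrium state. Call and Thompson \cite[Theorem A]{CT} proved that this measure has the $K$-property, and Araujo, Lima and Poletti \cite{ALP} deduced that it is Bernoulli. Other proofs of the Bernoulli property appear in \cite{CCESW,Wu}. In this paper we determine how much regularity these conclusions require, and we examine the role of the gap.

For a continuous function $\psi$ on $T^1M$, let $\omega_\psi(r)=\sup\{|\psi(v)-\psi(w)|:d(v,w)\leq r\}$. For a non-decreasing function $\omega\geq0$, let
\[
L(\omega)=\liminf_{T\to\infty}\frac1{\log T}\int_0^T\omega(e^{-t})\,dt,
\]
and put $L(\psi)=L(\omega_\psi)$. If $\omega(r)\sim c/|\log r|$ as $r\to0$, then $L(\omega)=c$. So $L(\psi)=0$ for H\"older functions, and also for many functions that lack the Bowen property. For an ergodic measure $\mu$, let $\chi(\mu)$ be the smallest Lyapunov exponent on the unstable bundle $E^u$. It is positive exactly when $\mu(\Reg)=1$.

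\begin{thmx}\label{thmA}
On a closed rank 1 manifold, consider a potential $\ph=\psi+q\vg$, where $\psi$ is continuous and $q\in\RR$. At most one ergodic equilibrium state $\mu$ for $\ph$ satisfies
\[
\chi(\mu)>2L(\psi).
\]
If there is one, then it is Bernoulli and fully supported.
\end{thmx}

Equilibrium states always exist here, and their ergodic components are again equilibrium states. Under the pressure gap they all give full measure to $\Reg$, and in curvature at most $-1$ we always have $\chi\geq1$. This gives the following corollary, which contains \cite[Theorems A and B]{CT}.

\begin{cor}\label{cor}
The potential $\ph=\psi+q\vg$ has a unique equilibrium state, and this measure is Bernoulli and fully supported, in each of the following cases:
\begin{enumerate}
\item $L(\psi)=0$ and $P(\Sing,\ph)<P(\ph)$;
\item $L(\psi)<1/2$ and all sectional curvatures are at most $-1$.
\end{enumerate}
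\end{cor}

These regularity conditions cannot be relaxed. By a \emph{modulus} we mean a non-zero, continuous, concave, non-decreasing function on $[0,\infty)$ that vanishes at $0$.

\begin{thmx}\label{thmB}
On any closed rank 1 manifold, let $O$ be a non-empty finite union of regular closed orbits, and let $\chi^+$ be the largest Lyapunov exponent on $O$. There is a continuous $\psi$ with the pressure gap whose equilibrium states are exactly the invariant measures on $O$. It can be chosen to satisfy either one of the following:
\begin{enumerate}
\item $\omega_\psi=O(\omega)$, where $\omega$ is any given modulus with $L(\omega)>0$;
\item $2L(\psi)\leq\chi^+$.
\end{enumerate}
\end{thmx}

Thus, on every rank 1 manifold, the theorem of Call and Thompson holds for all potentials with modulus of continuity $O(\omega)$ \emph{if and only if} $L(\omega)=0$. On a surface or a hyperbolic manifold, each closed geodesic has $\chi=\chi^+$. Taking $O$ to consist of one or both orientations of such a geodesic, we see that the strict inequalities in Theorem \ref{thmA} and Corollary \ref{cor}(2) cannot be replaced by weak ones.

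The gap enters Corollary \ref{cor} only to exclude singular equilibrium states, and one might hope that it is automatic for the geometric potentials. On surfaces it holds for $q\vg$ whenever $q<1$. Whether the same is true in higher dimensions is posed as an open question in \cite[\S1]{BCFT}. The answer is no.

\begin{thmx}\label{thmC}
Let $n\geq3$ and $\frac1{3n-4}<q_0<1$. There is a closed rank 1 manifold of dimension $n$ such that, for every $q\in[q_0,1)$,
\[
P(\Sing,q\vg)=P(q\vg)=1-q.
\]
For these $q$, the potential $q\vg$ has more than one equilibrium state, and all of them are supported on $\Sing$.
\end{thmx}

So Knieper's entropy gap \cite{Kn}, which is the case $q=0$, does not extend to any fixed $q>0$ over all rank 1 manifolds. We do not know whether the bound $\frac1{3n-4}$ is optimal in a given dimension, or whether the gap can fail for $q<0$.

We now compare Theorem \ref{thmA} with earlier work. For H\"older and geometric potentials, regular equilibrium states can be studied without a gap by symbolic dynamics \cite{ALP,LP}, and in that case we claim only a new proof. Beyond the Bowen property, Pavlov \cite{Pa} obtained uniqueness and the $K$-property for expansive systems under specification and sublogarithmic distortion hypotheses. See \cite{WW,Wa} for related criteria for flows with non-uniform structure. For $g$-measures and lattice Gibbs states, the Bernoulli property is known under certain non-summable variation conditions \cite{Be,JOP,Hu}, and Austin \cite{Au} relates it to differentiability of the pressure. As far as we know, Theorem \ref{thmA} is new even for closed hyperbolic surfaces. The potentials in Theorem \ref{thmB} are modelled on Hofbauer's \cite{Ho}.

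The proof in \cite{CT} passes through the product flow and uses Gibbs bounds. The known proofs of the Bernoulli property use product structure of the measure. Neither is available at our level of regularity. We use instead an energy--entropy argument of the kind familiar from one-dimensional statistical mechanics \cite{SS}, which is also behind Pavlov's uniqueness theorem. Glue typical orbit segments of length about $N$ at random times. Each junction costs at most about $(2L(\psi)/\chi)\log N$ in the integral of the potential. If the junctions can be located by looking at the glued orbit, then each one contributes $\log N$ to the entropy, and the free energy exceeds the pressure. The main new ingredient, Theorem \ref{splice}, shows that the junction between two independent stationary processes can always be located unless they are copies of one Bernoulli process. Uniqueness and the Bernoulli property therefore follow together.

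Background is collected in \S\ref{s.back}. We prove the result on processes in \S\ref{s.splice} and the geometric estimates in \S\ref{s.est}. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in \S\ref{s.proof}, \S\ref{s.sharp} and \S\ref{s.gap} respectively.

\section{Background}\label{s.back}

\subsection{Setting}
Let $\gamma_v$ be the geodesic with initial vector $v$. We use the metrics
\[
d(v,w)=\max_{0\leq t\leq1}d_M(\gamma_v(t),\gamma_w(t)),\qquad d_T(v,w)=\max_{0\leq t\leq T}d(g_tv,g_tw).
\]
The metric $d$ is equivalent to the Sasaki distance, and $L(\psi)$ is the same for both. If $f=g_a$ with $0<a\leq1$, then $d_{an}(v,w)=\max_{0\leq j\leq n}d(f^jv,f^jw)$. Fix $\eps_*>0$ less than half the injectivity radius of $M$. The letter $C$ denotes a constant that may change from line to line.

\begin{lem}\label{cover}
For each $\eps>0$ there is $C(\eps)$ such that, for all $T$, any set of $d_T$-diameter at most $\eps_*$ is a union of at most $C(\eps)$ sets of $d_T$-diameter less than $\eps$.
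\end{lem}
\begin{proof}
This is Knieper's argument \cite{Kn}. Lift the geodesics to the universal cover so that they stay within $\eps_*$ of one of them on $[0,T+1]$. Sort them by their approximate positions at times $0$ and $T+1$, and use convexity of the distance.
\end{proof}

In particular the flow is entropy expansive. By \cite{Bo}, entropy is upper semicontinuous, and $h_\nu(f,\PPP)=h_\nu(f)$ for $f$ as above and any finite partition with $\diam\PPP<\eps_*$.

\subsection{Geodesic flow in rank 1}
We refer to \cite[\S\S2--4]{BCFT} for this material. The flow is topologically transitive. The horospheres define invariant foliations $W^s,W^u$ with continuous tangent bundles $E^s,E^u$, and $\vg(v)=-\frac d{dt}|_{t=0}\log\det(dg_t|_{E^u_v})$. We measure curves in the leaves by the lengths of their projections to $M$. The resulting leaf metrics $d^s,d^u$ are uniformly equivalent to $d$ on small leafwise balls. Stable curves do not grow in forward time, and unstable curves do not grow in backward time.

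The second fundamental forms $\UUU^u_v\geq0$ of the unstable horospheres satisfy the Riccati equation $\dot\UUU+\UUU^2=Q$ along geodesics, where $Q=-R(\cdot,\dot\gamma)\dot\gamma\geq0$. For invariant $\nu$ we have $\int\vg\,d\nu=-\int\tr\UUU^u\,d\nu$. Let $\lambda(v)$ be the least among the eigenvalues of $\UUU^u_v$ and $\UUU^u_{-v}$; this is a continuous function. For $\eta>0$, let $\GGG(\eta)$ be the set of orbit segments $(v,T)$ such that
\[
\int_0^t\lambda(g_sv)\,ds\geq\eta t\quad\text{and}\quad\int_0^t\lambda(g_{T-s}v)\,ds\geq\eta t\qquad(0\leq t\leq T).
\]
We use four facts from \cite{BCFT}.
\begin{enumerate}
\item[(G1)] If $\mu$ is invariant and $\mu(\Reg)=1$, then $\int\lambda\,d\mu>0$ (Corollary 3.6).
\item[(G2)] For $\eta>0$ there is $C$ such that, if $\lambda(v)\geq\eta$ and $d(v,w)\leq1/C$, then there are $z\in W^u(v)$ and $\theta\in\RR$ with $g_\theta z\in W^s(w)$ and with $|\theta|$, $d^u(v,z)$ and $d^s(g_\theta z,w)$ all at most $Cd(v,w)$ (\S4).
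\item[(G3)] $\GGG(\eta)$ has specification: for $\eps>0$, any finite list of segments in $\GGG(\eta)$ is $\eps$-shadowed by one orbit, with any prescribed transition times exceeding a constant $\tau_0(\eta,\eps)$ (Theorem 4.1).
\item[(G4)] For $\eta>0$ there is $C$ such that $|\int_0^T(\vg(g_tv)-\vg(g_tw))\,dt|\leq C$ whenever $(v,T)\in\GGG(\eta)$ and $d_T(v,w)\leq1/C$ (Corollary 7.8).
\end{enumerate}

\subsection{Entropy and the Bernoulli property}
We write $H$ for Shannon entropy and $\mathrm I(\cdot\,;\cdot)$ for mutual information. If $Z$ takes countably many values and $G(Z)$ is integrable, Jensen's inequality gives
\begin{equation}\label{jensen}
H(Z)+\EE G(Z)\leq\log\sum_ze^{G(z)}.
\end{equation}
In particular $H(Z)\leq1+\log\EE Z$ when $Z$ takes positive integer values.

For laws $\kappa,\kappa'$ on words of a given length over a finite alphabet, let $\mathsf W(\kappa,\kappa')$ be the least expected number of disagreements in a coupling. This metric is jointly convex. By duality, it is the maximum of $\kappa(F)-\kappa'(F)$ over functions $F$ that are $1$-Lipschitz for the unnormalized Hamming distance. A stationary process $X$ is \emph{very weak Bernoulli} if
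\[
\EE\,\mathsf W\big(\mathrm{law}(X_{(0,n]}\mid X_{\leq0}),\ \mathrm{law}(X_{(0,n]})\big)=o(n).
\]
By Ornstein theory \cite{Or}, such a process generates a Bernoulli factor, an increasing limit of Bernoulli factors is Bernoulli, and if one map $g_a$ of a flow is Bernoulli then so is every $g_t$ with $t\neq0$. The flow is then called Bernoulli, and it has the $K$-property.

An ergodic flow has only countably many eigenvalues. So $g_a$ is totally ergodic (all its powers are ergodic) for all but countably many $a$.

\section{Splicing stationary processes}\label{s.splice}
Let $X$ and $X'$ be independent, stationary, totally ergodic processes, indexed by $\ZZ$, with values in one finite alphabet. For an interval of integers $I=(i_0,i_1]$, put $\FFF_I=\sigma(X_{\leq i_0},X'_{>i_1})$ and
\[
\kappa_I=\mathrm{law}(X_I\mid X_{\leq i_0}),\qquad\kappa'_I=\mathrm{law}(X'_I\mid X'_{>i_1}),\qquad D_I=\mathsf W(\kappa_I,\kappa'_I).
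\]
Note that one process is conditioned on its past and the other on its future. Choose a $1$-Lipschitz function $F_I$ with $\kappa'_I(F_I)=0$ and $\kappa_I(F_I)=D_I$. We make this choice $\FFF_I$-measurable and equivariant under translation of $I$. Let $Z^t$ be the spliced sequence, equal to $X_j$ for $j\leq t$ and to $X'_j$ for $j>t$.

\begin{thm}\label{splice}
There is a shift-invariant function $\rho=\rho(X,X')\geq0$ such that, for $I=(0,n]$ and $n\to\infty$,
\[
\EE|D_I-\rho n|=o(n)\qquad\text{and}\qquad\max_{0\leq t\leq n}\EE|F_I(Z^t_I)-\rho t|=o(n).
\]
Either $\rho>0$ almost surely, or $X$ and $X'$ have the same law and are very weak Bernoulli.
\end{thm}

\begin{proof}
Let $\mathcal I$ be the $\sigma$-algebra of shift-invariant events for the pair $(X,X')$. Set $\rho_m=\EE(D_{(0,m]}\mid\mathcal I)/m$ and $\rho=\inf_m\rho_m$. Invariant functions on a product of ergodic systems are measurable for the product of the Kronecker factors. These factors have zero entropy, and the Pinsker algebra of a finite-valued process equals both its past tail and its future tail (see \cite{Gl}). Hence $\rho$ is $\FFF_I$-measurable for every $I$. Write $F(Z^t)$ for $F_I(Z^t_I)$.

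\emph{Step 1: an upper bound on increments.} We claim that
\begin{equation}\label{incr}
\max_{0\leq t\leq t'\leq n}\EE\big(F(Z^{t'})-F(Z^t)-\rho\,(t'-t)\big)^+=o(n).
\end{equation}
Fix $m$. For $B=(b,b+m]\subset I$, the function $G_B(u)=F(X_{(0,b]},u,X'_{(b+m,n]})$ is $1$-Lipschitz and $\FFF_B$-measurable. Put
\[
\xi_B=G_B(X_B)-\kappa_B(G_B),\qquad\xi'_B=G_B(X'_B)-\kappa'_B(G_B).
\]
Then $|\xi_B|,|\xi'_B|\leq m$, and
\[
F(Z^{b+m})-F(Z^b)=G_B(X_B)-G_B(X'_B)\leq D_B+\xi_B-\xi'_B.
\]
The variable $\xi_B$ is a function of $(X_{\leq b+m},X')$ with mean zero given $(X_{\leq b},X')$. So the $\xi_B$ are orthogonal for disjoint $B$. The same holds for the $\xi'_B$, with time reversed.

Sum over the intervals $B\subset(t,t']$ with $b$ in one residue class modulo $m$, and then average over the classes. We obtain
\[
F(Z^{t'})-F(Z^t)\leq2m+\frac1m\sum_{t\leq b<t'}D_{(b,b+m]}+\Xi,\qquad\|\Xi\|_2\leq2\sqrt{mn}.
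\]
The mean ergodic theorem gives \eqref{incr} with $\rho_m$ in place of $\rho$. It follows for the minimum of finitely many $\rho_m$, and hence for $\rho$.

\emph{Step 2: the bound is attained.} Let $U_t=F(Z^t)-F(Z^0)-\rho t$. Since $\rho\leq\rho_n$, we have $\EE U_n=\EE D_I-n\EE\rho\geq0$. With \eqref{incr}, this gives $\EE|U_n|=o(n)$. As $U_n-(U_n-U_t)^+\leq U_t\leq U_t^+$, we get $\max_t\EE|U_t|=o(n)$. Now
\[
\EE(U_n\mid\FFF_I)=D_I-\rho n,\qquad\EE(U_n\mid X_{\leq0},X')=D_I-\rho n-F(Z^0).
\]
So $D_I-\rho n$ and $F(Z^0)$ are $o(n)$ in $L^1$. This proves both estimates.

\emph{Step 3: the dichotomy.} The triangle inequality for $\mathsf W$ gives
\[
\rho(x,x')\leq\rho(x,y')+\rho(y,y')+\rho(y,x')
\]
for almost all independent samples $x,y$ of $X$ and $x',y'$ of $X'$. Hence, for almost all $(x,y)$, the sets $N_x=\{x':\rho(x,x')=0\}$ and $N_y$ are equal or disjoint modulo null sets. By ergodicity, their measure is a constant $c$.

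Suppose that $c>0$. Two independent samples of $N_x$ are at distance $0$ or $2c$ in the measure algebra, which is separable. So the law of $N_x$ is atomic. It is also shift-invariant, so each atom is fixed by a power of the shift. Total ergodicity of $X'$ forces $c=1$, and thus $\EE D_I=o(n)$. By convexity, $\EE\mathsf W(\kappa_I,\mathrm{law}\,X'_I)$ and $\mathsf W(\mathrm{law}\,X_I,\mathrm{law}\,X'_I)$ are both $o(n)$. The second bound and stationarity show that the laws of $X$ and $X'$ agree. The first is then the very weak Bernoulli property.
\end{proof}

\section{Estimates along typical orbit segments}\label{s.est}
In this section $\ph=\psi+q\vg$, the measure $\mu$ is ergodic, and $0<\sigma<\chi(\mu)$.

\subsection{Contraction and distortion}
\begin{prop}\label{contract}
There are $\eta,\eps_0,C_0>0$ and a Borel set $A_*$ with $\mu(A_*)>0$ such that the following holds whenever $v,g_Tv\in A_*$. We have $(v,T)\in\GGG(\eta)$, and if $d_T(v,w)\leq\eps_0$, then there is $\theta$ with $|\theta|\leq C_0d_T(v,w)$ and
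\begin{equation}\label{expclose}
d(g_tw,g_{t+\theta}v)\leq C_0e^{-\sigma\min(t,T-t)}\qquad(0\leq t\leq T).
\end{equation}
Moreover, for such $w$,
\begin{equation}\label{dist}
\Big|\int_0^T\big(\ph(g_tw)-\ph(g_tv)\big)\,dt\Big|\leq V(T):=C_0+\frac2\sigma\int_0^{\sigma T}\omega_\psi(e^{-t})\,dt.
\end{equation}
\end{prop}
The function $V$ is non-decreasing and concave, and $\liminf_{T\to\infty} V(T)/\log T=2L(\psi)/\sigma$.

\begin{proof}
By symplectic symmetry, the largest exponent on $E^s$ is $-\chi(\mu)$. So we can choose $b,\zeta>0$ such that $g_b$ is ergodic and the continuous functions
\[
J_+(v)=\log\|dg_b|_{E^s_v}\|,\qquad J_-(v)=\log\|dg_{-b}|_{E^u_v}\|
\]
have integrals less than $-\sigma b-\zeta$. Let $A_*$ be the set of $v$ such that, for both signs and all $j\geq0$ and $t\geq0$,
\[
\sum_{0\leq i<j}J_\pm(g_{\pm ib}v)\leq\eta^{-1}-j(\sigma b+\zeta),\qquad\int_0^t\lambda(g_{\pm s}v)\,ds\geq\eta t.
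\]
By (G1) and the ergodic theorem, almost every $v$ with $\lambda(v)>0$ satisfies these conditions for some $\eta>0$. Fix $\eta$ so that $\mu(A_*)>0$.

Let $v,g_Tv\in A_*$. Clearly $(v,T)\in\GGG(\eta)$. Let $\delta=d_T(v,w)$ be small, and take $z,\theta$ from (G2). Stable distances do not grow, so $d(g_tz,g_tv)\leq C\delta$ on $[0,T]$. The function $t\mapsto d^u(g_tz,g_tv)$ is continuous, starts below $C\delta$, and is comparable to $d(g_tz,g_tv)$ as long as it is small. So it too is at most $C\delta$ on $[0,T]$.

Join $g_Tv$ to $g_Tz$ by an unstable curve of length at most $C\delta$. Its backward images stay within $C\delta$ of the orbit of $v$. Choose $\eps_0$ so that $J_\pm$ vary by less than $\zeta$ over such distances. Since $g_Tv\in A_*$, the chain rule gives $d(g_tz,g_tv)\leq Ce^{-\sigma(T-t)}$. Apply the same argument in forward time to a short stable curve from $z$ to $g_{-\theta}w$, using $v\in A_*$. This gives $d(g_tz,g_{t-\theta}w)\leq Ce^{-\sigma t}$ on $[0,T]$, and \eqref{expclose} follows.

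For \eqref{dist}, the term $q\vg$ contributes a bounded amount by (G4). The term $\psi$ contributes at most $2|\theta|\|\psi\|_\infty+2\int_0^{T/2}\omega_\psi(Ce^{-\sigma t})\,dt$. It remains to change variables and enlarge $C_0$.
\end{proof}

We decrease $\eps_0$ so that $(C_0+2)\eps_0<\eps_*$.

\subsection{Recovering names from approximate orbits}
Let $f=g_a$ be ergodic for $\mu$, with $0<a\leq1$. For a finite Borel partition $\PPP$, let $\PPP(v)$ be the element containing $v$. Let $\partial_r\PPP$ be the set of $v$ at distance at most $r$ from the complement of $\PPP(v)$. We call $\PPP$ \emph{thin} for $\mu$ if $\sum_j\mu(\partial_{j^{-2}}\PPP)<\infty$.

For any $x$, Fubini's theorem gives $\sum_j\mu\{v:|d(x,v)-r|\leq j^{-2}\}<\infty$ for Lebesgue almost every $r$. Using balls with such radii, we obtain a refining sequence of partitions with diameters tending to $0$ that are thin for any two given measures.

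\begin{lem}\label{names}
Let $\PPP$ be thin with $\diam\PPP\leq\eps_0$. There are $\ell\in\mathbb N$ and a Borel set $A\subset A_*\cap\supp\mu$ with $\mu(A)>0$ with the following property. Suppose that $v\in A$, that $d(f^{-j}v,f^{-j}w)\leq\eps_0$ for all $j\geq0$, and that $\PPP(f^{-j}v)=\PPP(f^{-j}w)$ for all large $j$. Then this equality holds for all $j\geq\ell$. The same is true with $f^j$ in place of $f^{-j}$.
\end{lem}
\begin{proof}
Let $A$ consist of those $v\in A_*\cap\supp\mu$ such that both half-orbits under $f$ return to $A_*$ infinitely often and accumulate at every point of $\supp\mu$, and $f^jv\notin\partial_{j^{-2}}\PPP$ for $|j|\geq\ell$. By the Borel--Cantelli lemma, $\mu(A)>0$ for large $\ell$. We also require $C_0e^{-\sigma aj}\leq j^{-2}$ for $j\geq\ell$.

Apply \eqref{expclose} to longer and longer segments ending at $v$, and pass to a limit. We get $\theta$ with $|\theta|\leq C_0\eps_0$ and $d(f^{-j}w,g_\theta f^{-j}v)\leq C_0e^{-\sigma aj}$ for all $j\geq0$. It suffices to show that $\theta=0$.

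For almost every $x$, both $x$ and $g_\theta x$ are interior to their partition elements. Letting $f^{-j}v\to x$ along a subsequence gives $\PPP(x)=\PPP(g_\theta x)$. Hence $d(x,g_{k\theta}x)\leq\eps_0$ for almost every $x$ and all $k\in\ZZ$. But $d(x,g_tx)=|t|$ for $|t|\leq\eps_*$, and if $\theta\neq0$ then some multiple of $\theta$ lies in $(\eps_0,\eps_*]$. So $\theta=0$. The forward statement is symmetric.
\end{proof}

\section{Uniqueness and the Bernoulli property}\label{s.proof}
Let $\mu_0,\mu_1$ be ergodic equilibrium states for $\ph$, possibly equal, and suppose that
\[
2L(\psi)<\sigma<\min\{\chi(\mu_0),\chi(\mu_1)\}.
\]
Choose $a\in(0,1]$ so that $f=g_a$ is totally ergodic for both. Take common constants in Proposition \ref{contract}, and a partition $\PPP$ with $\diam\PPP\leq\eps_0$ that is thin for both. Lemma \ref{names} gives sets $A_0,A_1$ and a common $\ell$. Extend $\mu_i$ and $A_i$ to all $i$ with period $2$, and put $\alpha=\min_i\mu_i(A_i)$. Finally, fix any vector $u$ with $\lambda(u)>0$; it is needed only for full support. After decreasing $\eta$, a short segment starting at $u$ lies in $\GGG(\eta)$.

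\subsection{Gluing at random times}
Let $0<\eps<\eps_0/6$. By (G3), there is an integer $\tau$ such that any list of segments in $\GGG(\eta)$ is $\eps$-shadowed, with all transition times equal to $a\tau$, by an orbit passing within $\eps$ of $u$ during each transition. For each $n$, fix a maximal $\eps$-separated set $E_n$ for the metric $d_{an}$.

Let $N$ and $r$ be positive integers. In this section, constants $C$ may depend on all the preceding choices, but not on $N$ or $r$. For $0\leq i\leq r$, choose $v_i$ with law $\mu_i(\cdot\mid A_i)$ and integers $b_i^+,b_i^-$ uniformly in $(N,2N]$, all independently. Let $s_i^\pm$ be the time of the $b_i^\pm$-th return of $v_i$ to $A_i$ under $f^{\pm1}$. Then $s_i^\pm>N$, and for Borel sets $B$,
\begin{equation}\label{density}
\PP(v_i\in B,\ s_i^\pm=j)\leq\mu_i(B\mid A_i)/N.
\end{equation}
Kac's formula gives $\EE s_i^\pm\leq2N/\alpha$ and, for $G\in L^1(\mu_i)$,
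\begin{equation}\label{kac}
\EE\sum_{0\leq j<s_i^\pm}G(f^{\pm j}v_i)=\EE s_i^\pm\int G\,d\mu_i.
\end{equation}

The $i$-th \emph{piece} is the orbit segment from $f^{-s_i^-}v_i$ to $f^{s_i^+}v_i$, except that the first piece starts at $v_0$ and the last ends at $v_r$. The endpoints of the $i$-th piece lie in $A_i$. Put
\[
n_i=s_{i-1}^++\tau+s_i^-,\qquad\bar n=n_1+\dots+n_r.
\]
Choose $z\in E_{\bar n}$ that $2\eps$-shadows the pieces with the transitions described above. For $1\leq i\leq r$, choose $y_i\in E_{n_i}$ within $\eps$ of $f^{n_1+\dots+n_{i-1}}z$ for $d_{an_i}$. These choices are from finite sets, so they can be made measurably. The orbit of $y_i$ runs from near $v_{i-1}$ to near $v_i$, and it contains one junction. Define three random variables:
\begin{itemize}
\item $Y_i=(n_i,y_i)$;
\item $W_i$ lists $s_{i-1}^+$, $s_i^-$, and the $\PPP$-names of $v_{i-1}$ on $[0,s_{i-1}^+]$ and of $v_i$ on $[-s_i^-,0]$;
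\item $S_i$ lists the $\PPP$-names of $v_{i-1}$ on $(-\infty,0]$ and of $v_i$ on $[0,\infty)$.
\end{itemize}
The variables $Y_i$ and $W_i$ have finite entropy, because the lengths have finite mean.

When $i$ is fixed we drop it from $Y_i,W_i,S_i,n_i,y_i$, and write
\[
s=s_{i-1}^+,\quad v=v_{i-1},\quad v'=f^{-n}v_i,\quad X_j=\PPP(f^jv),\quad X'_j=\PPP(f^jv').
\]
Thus $f^jy$ is within $3\eps$ of $f^jv$ for $0\leq j\leq s$, and within $3\eps$ of $f^jv'$ for $s+\tau\leq j\leq n$.

\begin{lem}\label{two}
Suppose that two outcomes have the same $(Y,S)$, and that their junction times are $s\leq\tilde s$. Then they have the same $X_j$ for $j\leq s-\ell$, and the same $X'_j$ for $j\geq\tilde s+\tau+\ell$.
\end{lem}
\begin{proof}
The vectors $v,\tilde v$ have the same names for $j\leq0$, and they are $6\eps$-close for $0\leq j\leq s$. Apply Lemma \ref{names} to $f^sv\in A_{i-1}$ and $f^s\tilde v$. For the second claim, apply its forward version at $f^{\tilde s+\tau}\tilde v'\in A_i$.
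\end{proof}

\subsection{The junctions cannot be located}
For $\delta>0$, consider the condition
\begin{equation}\label{visible}
H(s_{i-1}^+\mid Y_i,S_i)\leq\delta\log N+C\qquad\text{for all }N,r,i.
\end{equation}

\begin{prop}\label{hidden}
If \eqref{visible} holds for some $\eps\in(0,\eps_0/6)$, then $\delta\geq1-2L(\psi)/\sigma$.
\end{prop}
\begin{proof}
Write $h_i=h_{\mu_i}(f)=h_{\mu_i}(f,\PPP)$ and $e_i=h_{i-1}\EE s_{i-1}^++h_i\EE s_i^-$. We first prove four estimates:
\begin{align}
H(W_i\mid S_i)&\geq e_i+2\log N-C,\label{e1}\\
\mathrm I(W_i;W_{<i}\mid S_i)&\leq C,\label{e2}\\
H(W_i\mid Y_i,S_i)&\leq\delta\log N+C,\label{e3}\\
H(Y_i\mid W_i)&\leq C.\label{e4}
\end{align}

For \eqref{e1}, the two halves of $(W_i,S_i)$ are independent, and we treat the first. Let $p=\mu_{i-1}(A_{i-1}\mid X_{\leq0})$. Let $J$ be the conditional information function of $X_1$ given $X_{\leq0}$ under $\mu_{i-1}$, so that $\int J\,d\mu_{i-1}=h_{i-1}$. By \eqref{density}, the conditional probability given $X_{\leq0}$ of the observed value of $(s,X_{(0,s]})$ is at most
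\[
(Np)^{-1}\exp\Big(-\sum_{0\leq j<s}J(f^jv)\Big).
\]
Also $\EE\log p=\mu_{i-1}(A_{i-1})^{-1}\int p\log p\,d\mu_{i-1}\geq-1/\alpha$. By \eqref{kac}, this half has conditional entropy at least $h_{i-1}\EE s+\log N-1/\alpha$. The other half is the same with time reversed.

For \eqref{e2}, the variable $W_{<i}$ is determined by $S_i$, by $s_{i-1}^-$, and by the data of index less than $i-1$, which are independent of the data of higher index. So the left side is at most $\mathrm I(s_{i-1}^-;v_{i-1})=H(s_{i-1}^-)-\log N\leq C$.

By Lemma \ref{two}, $(Y,S,s)$ determines $W$ apart from $2\ell$ symbols. So \eqref{e3} follows from \eqref{visible}. Finally, $W$ confines the orbit of $y$ on $[0,s]$, and on $[s+\tau,n]$, to sets of Bowen diameter at most $2\eps_0$. The interval between them has fixed length and $E_n$ is separated, so Lemma \ref{cover} leaves boundedly many possibilities for $y$. This proves \eqref{e4}.

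The chain rule and the four estimates now give
\begin{align*}
H(Y_1,\dots,Y_r)&\geq\sum_i\mathrm I(Y_i;W_i\mid W_{<i})\geq\sum_i\big(H(Y_i\mid W_{<i},S_i)-C\big)\\
&\geq\sum_i\big(H(W_i\mid W_{<i},S_i)-H(W_i\mid Y_i,S_i)-C\big)\\
&\geq\sum_ie_i+r\big((2-\delta)\log N-C\big).
\end{align*}
The $Y_i$ are determined by $z$ and $n_1,\dots,n_r$, and $H(n_i)\leq\log N+C$. Therefore
\[
H(\bar n,z)\geq\sum_ie_i+r\big((1-\delta)\log N-C\big).
\]

Next we estimate the integral of $\ph$. Apply \eqref{dist} to each piece. Its expected duration is at most $4N/\alpha$, and $V$ is concave. Use \eqref{kac} together with the identity $h_i+a\int\ph\,d\mu_i=aP(\ph)$. Writing $G(\bar n,z)=\int_0^{a\bar n}(\ph(g_tz)-P(\ph))\,dt$, we obtain
\[
H(\bar n,z)+\EE G(\bar n,z)\geq r\big((1-\delta)\log N-C\big)-(r+1)V(4N/\alpha).
\]
By the definition of pressure, $\Theta_N=\sum_n\sum_{x\in E_n}e^{G(n,x)-n/N}$ is finite. By \eqref{jensen}, the left side above is at most $\log\Theta_N+\EE\bar n/N\leq\log\Theta_N+Cr$. Divide by $r$ and let $r\to\infty$. We find that $V(4N/\alpha)\geq(1-\delta)\log N-C$ for every $N$. As $V$ is monotone, $2L(\psi)/\sigma\geq1-\delta$.
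\end{proof}

\subsection{Locating the junctions}
\begin{prop}\label{locate}
Unless the $\PPP$-processes of $(f,\mu_0)$ and $(f,\mu_1)$ have the same law and are very weak Bernoulli, for each $\delta>0$ there is $\eps\in(0,\eps_0/6)$ for which \eqref{visible} holds.
\end{prop}
\begin{proof}
Theorem \ref{splice} applies to the two processes in either order, with $\rho>0$ almost surely. We use it to read the digits of $s$ in a large base, starting from the most significant one.

Choose an integer $K$ with $\log6\leq\frac\delta2\log K$, and let $k_1$ be maximal with $K^{k_1}\leq N$. For $k\leq k_1$, let $I_k$ be the interval of the form $(jK^k,(j+1)K^k]$ that contains $s$. Then $I_k\subset(0,n]$. We evaluate the functions $D_I$ and $F_I$ of \S\ref{s.splice} at our sequences $(X,X')$. Given $\rho_0>0$, call an outcome \emph{$k$-good} if, with $I=I_k=(i_0,i_1]$ and $\beta=\rho_0/(3K)$,
\begin{enumerate}
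\item[(a)] $D_I\geq\rho_0|I|$;
\item[(b)] at most $\beta|I|$ indices $j\in I$ have $f^jv$ or $f^jv'$ in $\partial_{3\eps}\PPP$;
\item[(c)] $\big|F_I(Z^s_I)-(s-i_0)D_I/|I|\big|\leq\beta|I|$;
\item[(d)] $i_0+\ell\leq s\leq i_1-\tau-\ell$, and $\tau\leq\beta|I|$.
\end{enumerate}

We claim that $\rho_0$, $\eps$ and $k_0$ can be chosen, independently of $N,r,i$, so that an outcome is $k$-good with probability at least $1-\delta/2$ whenever $k_0<k\leq k_1$. By \eqref{density}, invariance and Markov's inequality, for any Borel sets $B_j\subset T^1M\times T^1M$ and any $R\geq1$,
\[
\PP\big((v,v')\in B_s\big)\leq\frac4{\alpha R}+\frac{R^2}{\alpha^2}\sup_j(\mu_{i-1}\times\mu_i)(B_j).
\]
Fix a large $R$. It then suffices to make (a)--(c) sufficiently likely under the product measure, uniformly over deterministic values of $s$. First choose $\rho_0$ so that $\rho\geq2\rho_0$ with probability close to $1$. Next choose $\eps$ so that the measures of $\partial_{3\eps}\PPP$ are small compared with $\beta$. This handles (b) by Markov's inequality, and it fixes $\tau$. Theorem \ref{splice} then handles (a) and (c) for large $k$. Finally, $\PP(s=j)\leq1/N$, so for large $k$ condition (d) fails with probability at most $2/(\alpha R)+C(R+2)K^{-k}$. This proves the claim.

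By (d) and Lemma \ref{two}, all $k$-good outcomes with a given value of $(Y,S,I_k)$ have the same $X_{\leq i_0}$ and $X'_{>i_1}$. So they have the same $D_I$ and $F_I$. Let $U$ be the $\PPP$-name of $y$ on $I$. By (b) and (d), it differs from $Z^s_I$ in at most $2\beta|I|$ places. By (a) and (c),
\[
\Big|s-i_0-\frac{|I|F_I(U)}{D_I}\Big|\leq\frac{3\beta|I|}{\rho_0}=K^{k-1}.
\]
These outcomes therefore give at most three values of $I_{k-1}$. There are at most $K$ values in any case, so
\[
H(I_{k-1}\mid Y,S,I_k)\leq\log2+\log3+\tfrac\delta2\log K\leq\delta\log K.
\]
Also $H(I_{k_1})\leq C$, since $\EE s\leq CK^{k_1}$. Summing over $k$ gives
\[
H(s\mid Y,S)\leq C+\delta k_1\log K+k_0\log K\leq\delta\log N+C.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Fix $0<\delta<1-2L(\psi)/\sigma$. By Propositions \ref{hidden} and \ref{locate}, the $\PPP$-processes of $\mu_0$ and $\mu_1$ coincide and are very weak Bernoulli. This holds along a refining sequence of partitions with diameters tending to $0$. Hence $\mu_0=\mu_1$, and this measure $\mu$ is Bernoulli for $f$, and so for the flow.

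Suppose that $\supp\mu\neq T^1M$. By transitivity, the open invariant complement of $\supp\mu$ meets $\{\lambda>0\}$. Choose $u$ in this intersection, and take $6\eps<d(u,\supp\mu)$. The flow orbit of $y$ leaves the closed $3\eps$-neighborhood of $\supp\mu$ during the transition, and at no other time in $[0,an]$. So $Y$ determines $s$ up to $\tau+1$ choices, and \eqref{visible} holds. This contradicts Proposition \ref{hidden}. \qed

\section{Sharpness of the regularity condition}\label{s.sharp}
We prove Theorem \ref{thmB}. Let $f=g_1$, $\Delta(v)=d(v,O)$ and $U=\{\Delta<r\}$, with $r$ small. The orbits in $O$ are hyperbolic. So $O$ is the largest $f$-invariant subset of $U$, and any $f$-orbit segment in $U$ is $Cr$-shadowed by the $f$-orbit of a point of $O$.

Let $\RRR$ be a finite partition consisting of $U$ and of small subsets of $U^c$. The flow on $O$ is equicontinuous. So if $r$ and these subsets are small enough, any two points of $U^c$ with the same $\RRR$-name on $[0,n]$ are $\eps_*$-close for $d_n$.

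Put $m_j=\min\{\Delta(f^{\pm j}v):v\notin U\}>0$. For each $\beta>\chi^+$, some $p$ satisfies $\|df^{\pm p}\|\leq e^{\beta p}$ near $O$. Hence $\Delta(f^{\pm j}v)\leq C_\beta e^{\beta j}\Delta(v)$ for all $v$ and $j\geq0$, and so
\begin{equation}\label{mj}
\limsup_{j\to\infty}\tfrac1j\log(1/m_j)\leq\chi^+.
\end{equation}

\begin{lem}\label{hof}
Let $\omega$ be a modulus and put $c(n)=2\sum_{1\leq j<n/2}\omega(m_j)$. If $\sum_ne^{-c(n)}<\infty$, then for large $B$ the equilibrium states of $\psi=-\omega\circ\Delta-B\Delta$ are exactly the invariant measures on $O$.
\end{lem}
\begin{proof}
Measures on $O$ have free energy $0$. It suffices to show that $h_\nu(f)+\int\psi\,d\nu<0$ for each $f$-ergodic $\nu$ with $\nu(U^c)>0$.

The Shannon--McMillan--Breiman theorem, Lemma \ref{cover} and Katok's entropy formula \cite{Ka} give $h_\nu(f)=h_\nu(f,\RRR)$. Let $R$ be the return time to $U^c$, viewed as a random variable under $\nu(\cdot\mid U^c)$. Abramov's formula gives
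\[
h_\nu(f,\RRR)\leq\nu(U^c)\big(H(R)+\log\#\RRR\big).
\]
During an excursion, $\Delta(f^jv)\geq\max(m_j,m_{R-j})$ for $0<j<R$. So Kac's formula gives $\int\psi\,d\nu\leq-\nu(U^c)(\EE c(R)+Br)$. By \eqref{jensen},
\[
h_\nu(f)+\int\psi\,d\nu\leq\nu(U^c)\Big(\log\sum_ne^{-c(n)}+\log\#\RRR-Br\Big),
\]
which is negative for large $B$.
\end{proof}

This $\psi$ has the pressure gap, since $P(\Sing,\psi)$ is attained by a measure when $\Sing\neq\emptyset$. Concavity gives $\omega_\psi(t)\leq\omega(t)+Bt$, and so $\omega_\psi=O(\omega)$.

For part (1), choose $\beta$ with $m_j\geq e^{-\beta j}$ for all $j\geq1$. Then $c(n)\geq\frac2\beta\int_\beta^{\beta n/2}\omega(e^{-t})\,dt$. Since $L(\omega)>0$, Lemma \ref{hof} applies to a large multiple of $\omega$.

For part (2), let $\omega$ be the infimum of all affine functions with non-negative coefficients whose value at $m_j$ is at least $w_j=\frac1{2j}+\frac1{j\log(j+1)}$ for every $j\geq1$. This is a modulus, because $w_j\to0$ and $m_j>0$. We have $c(n)\geq\log n+2\log\log n-C$ for $n\geq3$, so Lemma \ref{hof} applies. For $\beta>\chi^+$, the function
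\[
\omega_\beta(t)=\frac{\beta}{2\max\{2,\log(1/t)\}}
\]
is a modulus, and \eqref{mj} gives $\omega_\beta(m_j)\geq w_j$ for large $j$. Thus $\omega(t)\leq\omega_\beta(t)+C_\beta t$, and $L(\psi)\leq\beta/2$. Letting $\beta\downarrow\chi^+$ finishes the proof. \qed

\section{Failure of the pressure gap for geometric potentials}\label{s.gap}
We prove Theorem \ref{thmC}. Here $n$ is the dimension and $k=n-2$. The idea is to shrink a totally geodesic surface in a hyperbolic manifold until it carries almost all of the entropy, and to make the curvature normal to it vanish. A regular geodesic that follows the surface for time $T$ gains $\log T$ in entropy from the choice of $T$. It also picks up an extra factor of about $T^{3n-4}$ in its unstable Jacobian.

\subsection{The manifolds}
We need a closed hyperbolic $n$-manifold $M_0$ containing a disconnected, closed, totally geodesic surface $\Sigma$ with an embedded tubular neighborhood of radius $4$, on which the metric is
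\[
dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,g_\Sigma\qquad(\theta\in S^{k-1}).
\]

The standard arithmetic construction provides one. Let $\Gamma$ be a torsion-free principal congruence subgroup of the orthogonal group of $-\sqrt2x_0^2+x_1^2+\dots+x_n^2$ over $\ZZ[\sqrt2]$. It is cocompact. The stabilizer $\Gamma_0$ of the hyperbolic plane $\{x_3=\dots=x_n=0\}$ is cocompact on that plane, and it acts trivially on the normal coordinates if the level is large. Up to double cosets of $\Gamma_0$, only finitely many elements of $\Gamma\setminus\Gamma_0$ move the plane to within distance $8$ of itself. Since $\Gamma_0$ is the centralizer of $\mathrm{diag}(1,1,1,-1,\dots,-1)$, any element outside $\Gamma_0$ stays outside it in some congruence quotient. So one congruence cover makes the tube embedded, and a further cover disconnects its preimage.

By smoothing the maximum of two functions, choose smooth convex $\phi_1,\phi_2$ on $[0,6)$ that equal $\rho$ on $[0,3]$ and satisfy
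\[
\phi_1(\rho)\geq\sinh(\rho-2),\qquad\phi_2(\rho)\geq\cosh(\rho-2)\qquad(\rho\geq2),
\]
with equality for $\rho\geq5$. Fix a smooth convex $F$ on $[0,\infty)$ with $F(\rho)=1+\rho^4/4$ near $0$ and $F(\rho)=\rho$ for $\rho\geq2$.

Put $R=2(n-1)/(1-q_0)$, and let $b\geq R$ be a large parameter. Define $w_1(\rho)=b\phi_1(\rho/b)$. Define $w_2(\rho)=F(\rho)$ for $\rho\leq2b$, and $w_2(\rho)=b\phi_2(\rho/b)$ for $\rho\geq2b$. Let $M$ be obtained by scaling lengths in $M_0$ by $b$ and replacing the tube with
\[
d\rho^2+w_1(\rho)^2d\theta^2+w_2(\rho)^2g_\Sigma,\qquad0\leq\rho<6b,
\]
glued by $r=\rho/b-2$ where $\rho\geq5b$. The base $d\rho^2+w_1^2d\theta^2$ has non-positive curvature, and $w_2$ is a positive convex function on it. So $M$ has non-positive curvature by the warped product formula of Bishop and O'Neill \cite{BO}.

A geodesic that meets the hyperbolic part is regular. Along any other geodesic $\rho$ is convex and bounded, hence constant. The constant is $0$, because $w_1',w_2'>0$ for $\rho>0$. Conversely, geodesics in $\Sigma$ are singular since $F''(0)=0$. Thus $M$ has rank 1 and $\Sing=T^1\Sigma$. On this set $\tr\UUU^u=1$, and each component has topological entropy $1$. Hence $P(\Sing,q\vg)=1-q$, and this value is attained on each component.

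Let $\Pi:M\to M_0$ be the homotopy equivalence given by $r=\max(0,\rho/b-2)$ on the tube and by the identity elsewhere. Call $\{\rho\leq R\}$ the \emph{core}; its geometry does not depend on $b$. On the core, $\Pi$ is the projection to $\Sigma$. Outside the core, $\Pi$ multiplies lengths by at most $1/R$.

\subsection{Expansion during a passage through the core}
\begin{lem}\label{passage}
For each $p<3n-4$ there is $C$, independent of $b$, with the following property. If a geodesic $\gamma$ enters the core at time $0$ and next leaves it at time $T$, and its projection to $\Sigma$ has length $\ell$, then
\[
\int_0^T\tr\UUU^u_{\dot\gamma(t)}\,dt\geq\ell+p\log(1+T)-C.
\]
\end{lem}
\begin{proof}
Since $\ell\leq T$ and $\UUU^u\geq0$, we may assume that $T$ is large. The metric on the core is $dx^2+F^2g_\Sigma$, with $x\in\RR^k$ and $\rho=|x|$. The projection of $\gamma$ follows a geodesic of $\Sigma$ with arclength $\ell(t)$, and for a constant $c\geq0$,
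\[
\dot\ell=c/F^2,\qquad|\dot x|^2=1-c^2/F^2,\qquad\ddot x=c^2F^{-3}\nabla F.
\]

\emph{The motion of $x$.} Put $E=\max(0,1-c^2)$. We have $(\rho^2)''\geq2E+2c^2\rho F'/F^3$. As $\rho\leq R$ and $T$ is large, this forces $c^2\geq1/2$. It follows that $z=\rho^2+\sqrt E$ satisfies $\ddot z\geq z^2/C$. Starting from a positive minimum $z_0$, such a function blows up within time $Cz_0^{-1/2}$. Hence $E\leq CT^{-4}$ and $\min\rho\leq C/T$.

Fix a small $\rho_0$. The same differential inequality shows that $\rho\leq\rho_0$ except on two end intervals of bounded length. Where $\rho\leq\rho_0$,
\begin{equation}\label{speed}
|\dot x|^2\leq E+1-F^{-2}\leq CT^{-4}+\rho^4/2.
\end{equation}
Evaluating at the minimum of $\rho$, we see that the conserved angular momentum $|x\wedge\dot x|$ is at most $CT^{-3}$. Also, \eqref{speed} gives $|(1/\rho)'|^2\leq\frac12+C(T\rho)^{-4}$. Integrate this for as long as $1/\rho$ is at most a small multiple of $T$. Given $\delta>0$, we find that for large $B$,
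\[
(2-\delta)t^{-2}\leq\rho(t)^2\leq\rho_0^2\qquad\text{for }t\in J:=[B,T/B].
\]
On $J$, the direction $x/\rho$ therefore turns by at most $\int_JCT^{-3}t^2\,dt\leq CB^{-3}$. Since $\ddot x$ points in this direction, $\int_J|\nabla F|\,dt\leq C\max_J|\dot x|\leq C\rho_0^2$.

\emph{The Riccati equation.} By Riccati comparison, we may replace $\UUU^u$ by the solution that vanishes at time $0$. A lift of $\gamma$ lies in a totally geodesic hypersurface $\RR^k\times_F\RR$. So $Q$, and with it this solution, splits into a normal block of size $1$ and a tangential block of size $k$.

Killing fields of the hyperbolic plane give normal Jacobi fields of lengths $F\cosh\ell(t)$ and $F\sinh\ell(t)$. The solution with $y(0)=1$ and $\dot y(0)=0$ is $y=(F/R)(\cosh\ell(t)+A\sinh\ell(t))$. Here $A\geq0$, because $F$ is non-increasing along $\gamma$ at time $0$. So the normal block contributes $\log y(T)\geq\ell-\log2$.

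For the tangential block, use the orthonormal frame given by the product coordinates on $\RR^k\times_F\RR$. In this frame $\dot\gamma=(\dot x,c/F)$. For $\xi=(\xi_1,\xi_2)\perp\dot\gamma$ and $t\in J$,
\[
\langle Q\xi,\xi\rangle=F^{-1}\mathrm{Hess}F(w,w)=F^{-1}\rho^2\big(|w|^2+2\langle w,x/\rho\rangle^2\big),\qquad w=\tfrac cF\xi_1-\xi_2\dot x.
\]
The frame turns at rate at most $|\nabla F|$ relative to a parallel frame. By the estimates above, if $\rho_0$ is small and $B$ is large, then in a suitable parallel frame $Q/\rho^2$ is as close as we like to $\mathrm{diag}(3,1,\dots,1)$ throughout $J$. Hence, for any prescribed $\beta_1\in(0,2)$ and $\beta_2,\dots,\beta_k\in(0,1)$, we can arrange that
\[
Q(t)\geq t^{-2}\,\mathrm{diag}\big(\beta_i(\beta_i+1)\big)\qquad(t\in J).
\]
By symmetry the same bound holds for $Q(T-t)$, in another parallel frame.

The solution of $y''=\beta(\beta+1)t^{-2}y$ with $y(t_0)=1$ and $y'(t_0)=0$ is
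\[
y(t)=\frac{\beta(t/t_0)^{\beta+1}+(\beta+1)(t/t_0)^{-\beta}}{2\beta+1}.
\]
It grows by a factor at least $T^{\beta+1}/C$ from $t_0=B$ to $T/B$, and by a factor at least $T^\beta/C$ from $t_0=T/B$ to $B$. Apply Riccati comparison, with initial value zero, on each of $J$ and $T-J$. The tangential block contributes at least $\sum_i(2\beta_i+1)\log T-C$. The sum can be made arbitrarily close to $5+3(k-1)=3n-4$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
We show that, for large $b$, every ergodic $\nu$ with $\nu(\Reg)=1$ satisfies
\begin{equation}\label{goal}
h_\nu+q_0\int\vg\,d\nu<1-q_0.
\end{equation}
Ruelle's inequality gives $h_\nu+\int\vg\,d\nu\leq0$. Interpolating, we obtain \eqref{goal} for every $q\in[q_0,1)$ in place of $q_0$. Since $\Sigma$ is disconnected, the theorem follows.

Suppose first that $\nu$ gives no mass to the interior of the core. Then $\Pi$ sends orbit segments of length $t$ in $\supp\nu$ to paths of length at most $t/R$. Counting homotopy classes in $M_0$, and using convexity as in Lemma \ref{cover}, gives $h_\nu\leq(n-1)/R<1-q_0$. This implies \eqref{goal}.

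Otherwise, almost every orbit enters and leaves the core infinitely often. Take as a cross-section the vectors on $\{\rho=R\}$ that point strictly inward, with the probability measure induced by $\nu$. Let $T$ and $\ell$ be the duration and projected length of the next passage. Let $T'$ be the time then spent outside the core. Convexity of $\rho$ gives $T'\geq b$.

Choose a base point in each component of $\Sigma$. Join each point of the core to its base point by a radial segment followed by a shortest path in $\Sigma$. Let $\xi$ be the homotopy class of the path between base points obtained in this way from the orbit segment of length $T+T'$. The two-sided sequence of values of $\xi$ determines a sequence of points in the universal cover that the lifted geodesic passes within bounded distance. So it determines the endpoints of the geodesic at infinity. The geodesic is regular, so by the flat strip theorem the sequence determines the geodesic itself, and the initial vector up to finitely many choices. Abramov's formula therefore gives
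\[
h_\nu\,\EE(T+T')\leq H(\xi).
\]

From now on, $C$ is independent of $b$. Let $Z=(\lfloor\ell\rfloor,\lfloor T\rfloor,\lfloor T'\rfloor)$. Under $\Pi$, the class $\xi$ is represented by a path in $\Sigma$ of length at most $\ell+C$, followed by a path in $M_0$ of length at most $T'/R+C$, each joining base points. Counting in the hyperbolic spaces of dimensions $2$ and $n$, we get
\[
H(\xi)\leq H(Z)+\EE\big(\ell+\tfrac{1-q_0}2T'\big)+C.
\]

Choose $p<3n-4$ with $pq_0>1$. By Lemma \ref{passage}, the bound $\UUU^u\geq0$ and \eqref{jensen},
\begin{align*}
\EE(T+T')&\Big(h_\nu+q_0\int\vg\,d\nu-(1-q_0)\Big)\\
&\leq C+H(Z)-\EE\Big((1-q_0)(T-\ell)+pq_0\log(1+T)+\tfrac{1-q_0}2T'\Big)\\
&\leq C+\log\sum_{0\leq i\leq j}\ \sum_{j'\geq b-1}e^{-(1-q_0)(j-i)}(1+j)^{-pq_0}e^{-(1-q_0)j'/2}\\
&\leq C-\tfrac{1-q_0}2\,b.
\end{align*}
This is negative for large $b$, which proves \eqref{goal}. \qed

\end{document}
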